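\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The optimal range of Calder\'on--Zygmund estimates]{The optimal range of Calder\'on--Zygmund estimates for double phase problems with matrix weights}
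\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(x,z)=|z|^p+a(x)|z|^q$ with $1<p<q$, $0\le a\in C^{0,\alpha}$ and $0<\alpha\le1$, and let $\gamma>1$. For double phase equations with a matrix weight $\M$, we prove that
$$H(x,\M F)\in L^\gamma_{\loc}\ \Longrightarrow\ H(x,\M Du)\in L^\gamma_{\loc}$$
holds for all such $a$ and all weights with bounded condition number and small $|\log\M|_{\BMO}$ if and only if
$$\frac qp\le1+\frac{\alpha\gamma}n,\qquad q<p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},\qquad \frac qp\le1+\frac{q+\alpha}{n-1},$$
with equality allowed in the second condition when $p=n$. For $p\ne n$ this strictly enlarges the known range $q/p\le1+\alpha/n$, even for $\M=\mathrm I_n$. It suffices that $|\log\M|_{\BMO}\le\kappa/\gamma$, with $\kappa$ independent of the solution. The order $1/\gamma$ is optimal, and the bound on the condition number cannot be removed.
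\end{abstract}

\maketitle

\section{Introduction}

This paper concerns gradient estimates for equations modelled on
\begin{multline}\label{model}
\dive\big(|\M Du|^{p-2}\M^2Du+a(x)|\M Du|^{q-2}\M^2Du\big)\\
=\dive\big(|\M F|^{p-2}\M^2F+a(x)|\M F|^{q-2}\M^2F\big)
\end{multline}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. Throughout,
\begin{equation}\label{pqa}
1<p<q<\infty,\qquad 0\le a\in C^{0,\alpha}(\Omega),\qquad 0<\alpha\le1.
\end{equation}
The weight $\M$ is a symmetric, almost everywhere positive definite matrix field whose condition number, in the spectral norm, is bounded:
\begin{equation}\label{cond}
|\M(x)|\,|\M(x)^{-1}|\le\Lambda .
\end{equation}
With $H(x,z)=|z|^p+a(x)|z|^q$ and $\gamma>1$, we ask when every distributional solution of finite energy satisfies
\begin{equation}\label{CZ}
H(x,\M F)\in L^\gamma_{\loc}(\Omega)\ \Longrightarrow\ H(x,\M Du)\in L^\gamma_{\loc}(\Omega).
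\end{equation}

Double phase energies go back to Zhikov \cite{Zh}, and their regularity theory to \cite{CM1,CM2,BCM}. For $\M=\mathrm I_n$, the implication \eqref{CZ} holds if
\begin{equation}\label{old}
\frac qp\le1+\frac\alpha n,
\end{equation}
by Colombo and Mingione \cite{CM3} and, in the case of equality, De Filippis and Mingione \cite{DM}. For $a\equiv0$, Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} treated weights with $|\log\M|_{\BMO}\lesssim1/\gamma$. Byun, Cho and Ryu \cite{BCR} joined the two theories. They proved \eqref{CZ} under \eqref{old} and $|\log\M|_{\BMO}\le\delta$, where $\delta$ depends in an unspecified way on $\gamma$, on $a$, and on norms of $u$ and $F$. Byun and Kim \cite{BK} extended this to Orlicz phases; see \cite{HLO,OP} for related unweighted results. For the energy $H$, these extensions stay within \eqref{old}.

Condition \eqref{old} is usually called sharp because of the examples in \cite{ELM}. For a fixed $p\ne n$, however, even the stronger examples of Balci, Diening and Surnachev \cite{BDS} leave a gap, since they require $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$. Inside this gap, regularity is known for solutions assumed in advance to be bounded, H\"older continuous or highly integrable \cite{CM2,CM3,BCM,Ok}. Density of smooth functions is also known there in the unweighted case, by Bul\'\i\v cek, Gwiazda and Skrzeczkowski \cite{BGS} for $p\le n$ and by H\"ast\"o and Ok \cite{HO} for $p>n$.

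Our aim is to find the exact range of \eqref{CZ}, with no additional assumption on $u$. It is given by three conditions:
\begin{gather}
\frac qp\le1+\frac{\alpha\gamma}{n},\tag{A}\label{A}\\
q<p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}\quad\text{or}\quad(p,q)=(n,n+\alpha),\tag{B}\label{B}\\
\frac qp\le1+\frac{q+\alpha}{n-1}.\tag{C}\label{C}
\end{gather}
Theorem~\ref{main} shows that they are sufficient, and Theorem~\ref{sharp} that each is necessary. All three follow from \eqref{old}, which is therefore precisely the range where \eqref{CZ} holds for all $\gamma>1$. For a single $\gamma$ and $p\neq n$ the range is strictly larger. Condition \eqref{C} follows from \eqref{B} when $n\le(p+1)^2$. For instance, if $n=3$, $p=2$ and $\alpha=1$, then $q\le8/3$ is replaced by $q\le2+2\gamma/3$ and $q<3$.

We also settle the role of the two hypotheses on the weight. The smallness constant can be taken to be $\kappa/\gamma$, with $\kappa$ independent of $\gamma$, $a$, $u$ and $F$, and this order is optimal. Without \eqref{cond}, no smallness of $|\log\M|_{\BMO}$ suffices.

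The main new step is to show that the energy density has average $o(r^{-\alpha p/(q-p)})$ on balls $B_r$ where $a\lesssim r^\alpha$. Under \eqref{old} this is just the absolute continuity of the integral. Beyond \eqref{old} it has to come from the equation. For $p<n$ we use a De Giorgi iteration in which the level grows as the ball shrinks. Its cut-off functions are adapted to the solution, an idea of Bella and Sch\"affner \cite{BS} and of Hirsch and Sch\"affner \cite{HS}; condition \eqref{C} with $\alpha=0$ is the boundedness condition of \cite{HS}. For $p>n$ we test the equation with a truncated quotient of $u$ and a radial barrier. Once the decay is known, a Lipschitz truncation \cite{AF} lets us freeze all coefficients in one comparison. The linear dependence on $1/\gamma$ then comes from the sharp maximal function method \cite{FS,Iw}, as in \cite{BDGP}.

Section~\ref{s2} collects the tools and states the results. Section~\ref{s3} proves the decay of the energy, and Section~\ref{s4} treats the frozen problem. The two theorems are proved in Sections~\ref{s5} and~\ref{s6}.

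One question about the subclass $\M=\mathrm I_n$ is not decided here. Our counterexample for $q=p+\alpha\max\{1,\frac{p-1}{n-1}\}$, $p\ne n$, uses a nonconstant weight, so the unweighted equation may behave better at this one value of $q$.

\section{Preliminaries and main results}\label{s2}

\subsection{Weights and auxiliary lemmas}
For a ball $B$, the concentric ball with $t$ times its radius is $tB$. We put $p'=p/(p-1)$ and
$$(g)_B=\fint_Bg\,dx,\qquad\|g\|_{s,B}=\Big(\fint_B|g|^s\,dx\Big)^{1/s}\quad(s>0),\qquad T(t)=\max\{-1,\min\{t,1\}\}.$$
The seminorm $|g|_{\BMO(D)}$ is the supremum of $\|g-(g)_B\|_{1,B}$ over balls $B\subset D$. The uncentred maximal operator is $\cM$, and $\cM_sg=(\cM|g|^s)^{1/s}$. We also use $H(x,t)$ for scalar $t$. Constants $c$ depend only on
$$\data=(n,p,q,\alpha,\nu,L,\Lambda),$$
with $\nu,L$ as in \eqref{struct}, and further dependence is shown by a subscript. Until the end of Section~\ref{s5} we assume \eqref{pqa}, \eqref{cond} and $|\log\M|_{\BMO(\Omega)}\le\delta$. Here $\delta$ lies below a threshold depending only on $\data$, which we lower finitely many times without comment. Set
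$$\omega=|\M|,\qquad\omega_B=\exp\big((\log\omega)_B\big),\qquad\M_B=\exp\big((\log\M)_B\big).$$

\begin{lemma}[\cite{BDGP}; see {\cite[Section 2.1]{BCR}}]\label{weights}
We have $|\log\omega|_{\BMO(\Omega)}\le2\delta$, and $\Lambda^{-1}\omega_B|\xi|\le|\M_B\xi|\le\omega_B|\xi|$ for all balls $B\subset\Omega$ and $\xi\in\R^n$. If $s\ge1$ and $\delta\le\delta(n,\Lambda,s)$, then
$$\|\omega/\omega_B\|_{s,B}+\|\omega_B/\omega\|_{s,B}\le4,\qquad\|\M-\M_B\|_{s,B}\le c_s\,\delta\,\omega_B.$$
\end{lemma}

We use three consequences, always with exponents that depend only on $\data$. First, by H\"older's inequality,
\begin{equation}\label{swap}
\|\omega_B^bg\|_{t,B}\le c\|\omega^bg\|_{s,B},\qquad\|\omega^bg\|_{t,B}\le c\|\omega_B^bg\|_{s,B}\qquad(t<s,\ b\in\R).
\end{equation}
Second,
\begin{equation}\label{slow}
|\log(\omega_{B/2}/\omega_B)|\le2^{n+1}\delta .
\end{equation}
Third, $\log\omega$ extends from any ball to $\R^n$ with BMO seminorm at most $c\delta$ \cite{Jo}. The extension satisfies \eqref{swap} on all balls, and $\omega^q$ is a Muckenhoupt $\mathcal A_s$ weight for a prescribed $s>1$. Thus $\cM$ is bounded on $L^s(\omega^q\,dx)$ \cite{Mu}.

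The next lemma replaces the Sobolev--Poincar\'e inequality. It is where \eqref{C} enters.

\begin{lemma}\label{cutoff}
Assume \eqref{C} and $[a]_{0,\alpha}\le1$. There is $\theta=\theta(n,p)\in(0,1)$ with the following property. Let $B=B_r\subset\Omega$, let $w\in W^{1,1}(B)$ have mean zero or vanish on at least half of $B$, and let $W=H(x,\omega|Dw|)\in L^1(B)$. Then there is a Lipschitz function $\eta$ with $\one_{B/2}\le\eta\le\one_{3B/4}$ and
\begin{equation}\label{cut}
\fint_BH(x,\omega|w||D\eta|)\,dx\le c\|W\|_{\theta,B}+cr^\alpha\|W\|_{1,B}^{q/p}.
\end{equation}
The last term can be dropped if $\inf_Ba\ge r^\alpha$.
\end{lemma}

\begin{proof}
Centre $B$ at $0$. Put $g=|Dw|\one_B$, $X=(W)_B$ and $Ih(x)=\int_B|x-y|^{1-n}h(y)\,dy$. Then $|w|\le cIg$ in $B$ by \cite[Lemma 7.16]{GT}. Fix $\theta\in(1/p,1)$ with $\frac1{\theta p}-\frac1p<\frac1n$. For $t\in\{p,q\}$ choose $1<t_1<\theta t$ and $t_2>t$ with $\frac1{t_1}-\frac1{t_2}<\frac1n$. Young's convolution inequality gives $\|Ih\|_{t_2,B}\le cr\|h\|_{t_1,B}$, so by \eqref{swap}
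\begin{equation}\label{riesz}
\|\omega Ih\|_{t,B}\le cr\|\omega h\|_{\theta t,B}.
\end{equation}

If $|y-x|<d:=(a(x)/2)^{1/\alpha}$, then $a(x)\le2a(y)$. Split the rest of $Ig(x)$ into annuli with outer radii $\rho=2^jd\le4r$, and note that $a(x)=2^{1-j\alpha}\rho^\alpha$. Summing over $j\ge1$ gives
$$a(x)^{1/q}Ig(x)\le cI(a^{1/q}g)(x)+cN(x),\qquad N(x)=\sup_{\rho\le4r}\rho^{1+\alpha/q}(g)_{B_\rho(x)}.$$
If $\inf_Ba\ge r^\alpha$, then $a(x)\le3a(y)$ throughout $B$, and $N$ is not needed. By \eqref{riesz}, whenever $|D\eta|\le8r^{-1}\one_E(|x|)$ for a set $E\subset(0,r)$, the left side of \eqref{cut} is at most
\begin{equation}\label{cut2}
c\|W\|_{\theta,B}+cr^{-n-q}\int_{\{|x|\in E\}}(\omega N)^q\,dx .
\end{equation}

Let $E$ be the subset of $(r/2,3r/4)$ on which the one-dimensional maximal function of $t\mapsto\one_{(0,r)}(t)\int_{\partial B_t}W\,dS$ is at most $c_0r^{n-1}X$. For $c_0=c_0(n)$ large, the weak type inequality gives $|E|\ge r/8$. Take $\eta(x)=|E\cap(|x|,\infty)|/|E|$, and extend $\omega$ from $B$ as above.

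Let $|x|\in E$, $\rho\le4r$ and $B'=B_\rho(x)$. Then $\int_{B'}(\omega g)^p\,dy\le c\rho r^{n-1}X$, so \eqref{swap} yields
$$\omega_{B'}(g)_{B'}\le c(r/\rho)^{(n-1)/p}X^{1/p}.$$
Condition \eqref{C} says that $(n-1)(q-p)/p\le q+\alpha$. With $s=(1+p)/2$, another use of \eqref{swap} therefore gives
\begin{align*}
\rho^{q+\alpha}(g)_{B'}^q&=\rho^{q+\alpha}\big(\omega_{B'}(g)_{B'}\big)^{q-p}\big(\omega_{B'}^{1-q/p}(g)_{B'}\big)^p\\
&\le cr^{q+\alpha}X^{(q-p)/p}\,\cM_s(\omega^{1-q/p}g)(x)^p .
\end{align*}
Since $\cM$ is bounded on $L^{p/s}(\omega^qdx)$,
$$\int_{\{|x|\in E\}}(\omega N)^q\,dx\le cr^{q+\alpha}X^{(q-p)/p}\int_B(\omega g)^p\,dx\le cr^{n+q+\alpha}X^{q/p}.$$
Insert this into \eqref{cut2}.
\end{proof}

We use Gehring's lemma in the following form.

\begin{lemma}[{\cite[Chapter V]{Gi}}]\label{gehring}
Let $\theta\in(0,1)$ and $b\ge1$. There are $\eps_1>0$, $s_0>1$ and $C$, depending only on $n,\theta,b$, such that the following holds. If $0\le U,f\in L^1(B_*)$ and
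$$(U)_{B/2}\le b\|U\|_{\theta,B}+\eps_1(U)_B+b(f)_B$$
for all balls $B$ in the ball $B_*$, then $\|U\|_{s,B_*/2}\le C(U)_{B_*}+C\|f\|_{s,B_*}$ for $1\le s\le s_0$.
\end{lemma}

Finally we need the Fefferman--Stein inequality \cite{FS}, with its linear dependence on the exponent, in a form that does not presuppose the integrability to be proved.

\begin{lemma}\label{FS}
Let $1\le m<t_0$. There is $\kappa_0=\kappa_0(n,m,t_0)>0$ such that the following holds for all $t\ge t_0$. Let $Q_0$ be a cube, $0\le h\in L^t(Q_0)$, and let $\Psi\in L^{t_0}(Q_0;\R^{2n})$ be extended by zero. Suppose that
$$\|\Psi-(\Psi)_Q\|_{1,Q}\le\frac{\kappa_0}t\,\cM_m\Psi(x)+h(x)$$
for all dyadic subcubes $Q$ of $Q_0$ and all $x\in Q$. Then $\|\Psi\|_{t,Q_0}\le C(\|\Psi\|_{1,Q_0}+\|h\|_{t,Q_0})$ with $C=C(n,m,t_0,t)$.
\end{lemma}

\begin{proof}
All sets and integrals are taken in $Q_0$. Let $\Psi^*$ be the dyadic maximal function of $|\Psi|$, let $K\ge2$, and let $\lambda>\lambda_0:=\|\Psi\|_{1,Q_0}$. The set $\{\Psi^*>\lambda\}$ is a union of maximal dyadic cubes $Q$, whose parents $\hat Q$ satisfy $|(\Psi)_{\hat Q}|\le\lambda$. If $Q$ contains a point where $\cM_m\Psi\le K\lambda$ and $h\le\kappa_0\lambda/t$, then $\int_Q|\Psi-(\Psi)_{\hat Q}|\le2^{n+1}K\kappa_0\lambda|Q|/t$. The dyadic weak type inequality on each such $Q$ gives
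\begin{equation}\label{goodl}
|\{\Psi^*>(1+\tfrac1t)\lambda\}|\le2^{n+1}K\kappa_0|\{\Psi^*>\lambda\}|+|\{\cM_m\Psi>K\lambda\}|+|\{th>\kappa_0\lambda\}|.
\end{equation}

For $k>0$ let $\Phi(\lambda)=\lambda^{t_0}\min\{\lambda,k\}^{t-t_0}$. Then $\int\Phi(\Psi^*)<\infty$ and $\Phi((1+\frac1t)\lambda)\le3\Phi(\lambda)$. Integrating \eqref{goodl} against $\Phi'(\lambda)\,d\lambda$, we obtain
$$\frac13\int\Phi(\Psi^*)\le|Q_0|\Phi(\lambda_0)+2^{n+1}K\kappa_0\int\Phi(\Psi^*)+\int\Phi\Big(\frac{\cM_m\Psi}K\Big)+\int\Phi\Big(\frac{th}{\kappa_0}\Big).$$
Since $\Phi(\lambda)/\lambda^{t_0}$ is nondecreasing, $\int_0^y\Phi'(\lambda)\lambda^{-m}d\lambda\le\frac{t_0}{t_0-m}\Phi(y)y^{-m}$. Also
$$|\{\cM_m\Psi>K\lambda\}|\le C(n,m)(K\lambda)^{-m}\int_{\{|\Psi|>\lambda\}}|\Psi|^m .$$
Hence $\int\Phi(\cM_m\Psi/K)\le C(n,m,t_0)K^{-m}\int\Phi(\Psi^*)$. Choose $K$ so that this coefficient is at most $1/9$, and then $\kappa_0$ so that $2^{n+1}K\kappa_0=1/9$. Absorb both terms and let $k\to\infty$.
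\end{proof}

\subsection{Main results}
We work with the class of equations of \cite{BCR}:
\begin{equation}\label{eq}
\dive\big(\M A(x,\M Du)\big)=\dive\big(\M G(x,\M F)\big)\quad\text{in }\Omega,\qquad A=A_p+a(x)A_q .
\end{equation}
The maps $A_p,A_q,G$ are Carath\'eodory, and so are $D_zA_p,D_zA_q$ for $z\ne0$. For $t\in\{p,q\}$ and some $0<\nu\le L$ we assume
\begin{equation}\label{struct}
\begin{gathered}
|A_t(x,z)|\le L|z|^{t-1},\qquad|D_zA_t(x,z)|\le L|z|^{t-2},\qquad\ip{D_zA_t(x,z)\xi}\xi\ge\nu|z|^{t-2}|\xi|^2,\\
|G(x,z)|\le L\big(|z|^{p-1}+a(x)|z|^{q-1}\big).
\end{gathered}
\end{equation}
We always suppose $H(x,\M F)\in L^1(\Omega)$. A \emph{distributional solution} is a function $u\in W^{1,1}(\Omega)$ with $H(x,\M Du)\in L^1(\Omega)$ that satisfies \eqref{eq} against $C_0^\infty(\Omega)$.

\begin{definition}[\cite{BCR}]
For a ball $B\subset\Omega$ and $t\in\{p,q\}$ let
$$(A_t)_B(z)=\fint_BA_t(x,z)\,dx,\qquad\Theta_t[B](x)=\sup_{z\ne0}\frac{|A_t(x,z)-(A_t)_B(z)|}{|z|^{t-1}}.$$
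The triple $(\log\M,A_p,A_q)$ is \emph{$\delta$-vanishing} if $|\log\M|_{\BMO(\Omega)}\le\delta$ and $\|\Theta_p[B]+\Theta_q[B]\|_{1,B}\le\delta$ for all such $B$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{pqa}, \eqref{cond}, \eqref{struct}, \eqref{B} and \eqref{C}. There is $\kappa=\kappa(\data)>0$ with the following property. Let $\gamma>1$ satisfy \eqref{A}, let $(\log\M,A_p,A_q)$ be $(\kappa/\gamma)$-vanishing, and let $u$ be a distributional solution to \eqref{eq} with $H(x,\M F)\in L^\gamma_{\loc}(\Omega)$. Then $H(x,\M Du)\in L^\gamma_{\loc}(\Omega)$. Moreover, for every $\Omega'\Subset\Omega$ there is $r_o>0$ such that
\begin{equation}\label{est}
\fint_{B_{R/2}}H(x,\M Du)^\gamma dx\le c_\gamma\Big(\fint_{B_R}H(x,\M Du)\,dx\Big)^\gamma+c_\gamma\fint_{B_R}H(x,\M F)^\gamma dx
\end{equation}
for all $B_R\subset\Omega'$ with $R\le r_o$. The constant $c_\gamma$ depends only on $\data$ and $\gamma$.
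\end{theorem}

The radius $r_o$ depends on the equation and on the solution. Under \eqref{old} it depends only on the same quantities as in \cite{BCR}; see Remark~\ref{radius}.

\begin{theorem}\label{sharp}
Let $n\ge2$, $1<p<q$, $0<\alpha\le1$, $\gamma>1$ and $\delta>0$. There are distributional solutions to \eqref{model} that violate \eqref{CZ} in each of the following situations.
\begin{enumerate}
\item One of \eqref{A}, \eqref{B}, \eqref{C} fails, $a$ satisfies \eqref{pqa}, and $\M=\omega\mathrm I_n$ with $|\log\omega|_{\BMO}\le\delta$. One can take $\omega\equiv1$ if \eqref{A} or \eqref{C} fails, or if $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$.
\item $a\equiv0$ and $\M=\omega\mathrm I_n$ with $|\log\omega|_{\BMO}\le c(n)/\gamma$.
\item $a\equiv0$ and $|\log\M|_{\BMO}\le\delta$, but \eqref{cond} is not required.
\end{enumerate}
\end{theorem}

Examples of type (2) already appear in \cite{BDGP}; we include a short one for completeness.

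\section{Problem setup}\label{s3}

Replacing $u,F,a$ by $u/\tau,F/\tau,\tau^{q-p}a$, and rescaling $A_p,A_q,G$ accordingly, preserves the hypotheses and \eqref{est}. So we assume $[a]_{0,\alpha}\le1$. Put
$$U=H(x,\M Du),\qquad f=H(x,\M F),\qquad\mu=\frac{\alpha p}{q-p},\qquad e(g;B_r)=r^\mu(g)_{B_r}.$$
The exponent $\mu$ is chosen so that
\begin{equation}\label{scal}
r^\alpha X^{q/p}=(r^\mu X)^{(q-p)/p}X\qquad(X\ge0).
\end{equation}
Condition \eqref{A} reads $\mu\ge n/\gamma$, and \eqref{B} reads
\begin{equation}\label{Bmu}
\mu>m(p):=\min\{p,(n-1)p'\}\qquad\text{or}\qquad\mu=p=n.
\end{equation}
In this section we assume \eqref{A}, \eqref{B}, \eqref{C} and $f\in L^\gamma_{\loc}(\Omega)$. By \eqref{A},
\begin{equation}\label{fdecay}
r^\mu\|f\|_{\gamma,B_r(x_0)}\to0\quad\text{as }r\to0,\text{ locally uniformly in }x_0 .
\end{equation}

\subsection{Admissible functions and energy solutions}
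Call $\varphi\in W^{1,1}(\Omega)$ \emph{admissible} if it has compact support and $H(x,\omega|D\varphi|)\in L^1(\Omega)$. Let
$$\sigma=\M\big(A(x,\M Du)-G(x,\M F)\big).$$
A distributional solution is an \emph{energy solution} if $\int\ip\sigma{D\varphi}\,dx=0$ for all admissible $\varphi$. Until Step 4 of Section~\ref{s5}, where the two notions are shown to agree, $u$ is an energy solution.

By \eqref{struct} and Young's inequality, for $t\ge0$, $\eta\in[0,1]$ and $\eps>0$,
\begin{equation}\label{flux}
\ip\sigma{Du}\ge c^{-1}U-cf,\qquad\eta^{q-1}|\sigma|t\le\eps\eta^q(U+f)+c_\eps H(x,\omega t).
\end{equation}
Let $B=B_r\Subset\Omega$. Let $w$ be either $u-(u)_B$, or a function $(\pm u-k)_+$ that vanishes on at least half of $B$. Test with $\eta^qw$, where $\eta$ comes from Lemma~\ref{cutoff}. Using \eqref{flux} and \eqref{scal}, we find for $W=H(x,\M Dw)$ that
\begin{equation}\label{cacc}
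(W)_{B/2}\le c\|W\|_{\theta,B}+c\,e(W;B)^{(q-p)/p}(W)_B+c(f)_B .
\end{equation}
The middle term is absent if $\inf_Ba\ge r^\alpha$.

\subsection{Decay of the energy and higher integrability}

\begin{proposition}\label{decay}
For every $\Omega'\Subset\Omega$ and $K\ge1$, we have $e(U;B_r(x_0))\to0$ as $r\to0$, uniformly over those $x_0\in\Omega'$ with $a(x_0)\le Kr^\alpha$.
\end{proposition}

\begin{proof}
If $\mu\ge n$, this follows from $U\in L^1$. By \eqref{Bmu}, two cases remain: $\mu>p$; and $p>n$ with $\mu>(n-1)p'$.

Let $\eps>0$ be small, with $K\eps^{(q-p)/p}\le1$. By \eqref{fdecay} there is $R<\frac12\dist(\Omega',\partial\Omega)$ such that $e(f;B_\rho(x_0))\le\eps^2$ for $\rho\le R$ and $x_0\in\Omega'$. Set
$$r_j=2^{-j}R,\qquad B^j=B_{r_j}(x_0),\qquad\psi_j=\eps^{1/p}r_j^{1-\mu/p}/\omega_{B^j}.$$
The numbers $\psi_0$ and $1/\psi_0$ are bounded uniformly in $x_0\in\Omega'$. If $a(x_0)\le Kr_j^\alpha$, then Lemma~\ref{weights} and \eqref{scal} give
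\begin{equation}\label{bar}
e\big(H(\cdot,\omega\psi_j/r_j);B^j\big)\le c(\eps+K\eps^{q/p})\le c\eps .
\end{equation}
We shall find $\tau=\tau(\data)\in(0,1)$, and $J_0$ independent of $x_0$, such that
\begin{equation}\label{goal}
e(U;\tau B^J)\le c\eps\qquad\text{if }J\ge J_0\text{ and }a(x_0)\le Kr_J^\alpha .
\end{equation}
This suffices: given a small $r$, take $J$ with $\tau r_J/2<r\le\tau r_J$.

\smallskip
\emph{Case 1: $\mu>p$.} Choose $k_0>0$, independent of $x_0$, so large that the inequalities
\begin{equation}\label{ind}
|B^j\cap\{\pm u>k_j\}|\le\tfrac12|B^j|,\qquad e(U\one_{\{\pm u>k_j\}};B^j)\le\eps
\end{equation}
hold for $j=0$ and both signs. Put $k_{j+1}=k_j+N\psi_j$. We claim that \eqref{ind} holds for all $j$ if $N=N(\data)$ is large and $\eps$ is small.

Assume \eqref{ind} for some $j$, and let $w=(\pm u-k_j)_+$. By Poincar\'e's inequality and \eqref{swap}, $(w)_{B^j}\le cr_j(|Dw|)_{B^j}\le c\psi_j$. Therefore
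$$|B^j\cap\{\pm u>k_{j+1}\}|\le cN^{-1}|B^j| .$$
Now apply \eqref{cacc} to $(\pm u-k_{j+1})_+$ on $B^j$, and estimate its first term by H\"older's inequality:
$$e(U\one_{\{\pm u>k_{j+1}\}};B^{j+1})\le c\big(N^{1-1/\theta}\eps+\eps^{q/p}+\eps^2\big).$$
The last two inequalities prove the claim.

Since $\mu>p$, \eqref{slow} shows that $\psi_{j+1}\ge2^{(\mu-p)/(2p)}\psi_j$. Hence $k_J\le k_0+c\psi_J\le c\psi_J$ for $J\ge J_0$. Test with $\eta^qk_JT(u/k_J)$, where $\eta$ is a standard cut-off function between $B^{J+1}$ and $B^J$. By \eqref{flux},
$$\int_{\{|u|\le k_J\}}\eta^qU\,dx\le\frac12\int\eta^qU\,dx+c\int_{B^J}\big(f+H(x,\omega\psi_J/r_J)\big)\,dx .$$
The integral of $\eta^qU$ over $\{|u|>k_J\}$ is controlled by \eqref{ind}. With \eqref{bar} we obtain \eqref{goal} for $\tau=1/2$.

\smallskip
\emph{Case 2: $p>n$ and $\mu>(n-1)p'$.} Let $s=(n+p)/2$. By \eqref{swap}, $u\in W^{1,s}_{\loc}$, so $u$ is continuous and we may assume $u(x_0)=0$. Let $\psi$ be the function of $|x-x_0|$ that equals $\psi_j$ on $\partial B^j$ for $0\le j\le J$, is affine between these radii, and is constant on $B^J$. By \eqref{slow}, $\psi\approx\psi_j$ and $|D\psi|\le c\psi_j/r_j$ on $B^j\setminus B^{j+1}$ for $j<J$.

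Test with $\varphi=\eta T(u/\psi)$, where $\eta$ is a standard cut-off function between $B^1$ and $B^0$. We have
$$D\varphi=T(u/\psi)D\eta+\one_{\{|u|<\psi\}}\frac\eta\psi\Big(Du-\frac u\psi D\psi\Big).$$
Therefore \eqref{flux} and \eqref{bar} give
\begin{align*}
\int_{\{|u|<\psi\}}\frac{\eta U}\psi\,dx&\le c\int_{B^0}\frac{f+H(x,\omega|D\psi|)}\psi\,dx+\frac cR\int_{B^0}|\sigma|\,dx\\
&\le c\eps\sum_{j=0}^J\frac{r_j^{n-\mu}}{\psi_j}+\frac cR\int_{B^0}|\sigma|\,dx .
\end{align*}
The summands equal $\eps^{-1/p}\omega_{B^j}r_j^{n-1-\mu/p'}$. They grow geometrically, by \eqref{slow} and $\mu>(n-1)p'$. So for $J\ge J_0$ the right side is at most $c\eps r_J^{n-\mu}/\psi_J$, and
\begin{equation}\label{trunc}
e(U\one_{\{|u|<\psi_J\}};B^J)\le c\eps .
\end{equation}

It remains to remove the truncation. By \eqref{trunc} and \eqref{swap}, the function $w=T(u/\psi_J)$ satisfies $\|Dw\|_{s,B^J}\le c/r_J$. Since $w(x_0)=0$, Morrey's inequality gives $|w|\le c\tau^{1-n/s}<1$ on $\tau B^J$ for some $\tau=\tau(\data)$. Thus $|u|<\psi_J$ on $\tau B^J$, and \eqref{goal} follows from \eqref{trunc}.
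\end{proof}

\begin{proposition}\label{higher}
There is $s_0=s_0(\data)>1$ such that, for every $\Omega'\Subset\Omega$ and all sufficiently small balls $B\subset\Omega'$,
$$\|U\|_{s,B/2}\le c(U)_B+c\|f\|_{s,B}\qquad\text{for }1\le s\le\min\{s_0,\gamma\}.$$
\end{proposition}

\begin{proof}
Use \eqref{cacc} with $w=u-(u)_B$ on $B=B_r(x_0)$. Either its middle term is absent, or $a(x_0)\le2r^\alpha$. In the second case its coefficient tends to zero with $r$, by Proposition~\ref{decay}. So Lemma~\ref{gehring} applies.
\end{proof}

\section{Properties of solutions to the reference problem}\label{s4}

Fix $B=B_r\subset\Omega$ and $a_0\ge0$. With $V_t(z)=|z|^{(t-2)/2}z$, define
$$H_0(t)=t^p+a_0t^q,\qquad V_0=(V_p,\sqrt{a_0}\,V_q),\qquad\bar A=(A_p)_B+a_0(A_q)_B .$$
Then $|V_0(z)|^2=H_0(|z|)$, and the standard inequalities for $V_p$ and $V_q$ give
\begin{equation}\label{V}
|V_0(z_1)-V_0(z_2)|^2\approx H_0(|z_1|+|z_2|)\frac{|z_1-z_2|^2}{(|z_1|+|z_2|)^2}\le c\ip{\bar A(z_1)-\bar A(z_2)}{z_1-z_2}.
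\end{equation}
Given a Lipschitz function $w$, let $v$ be the weak solution to
\begin{equation}\label{ref}
\dive\big(\M_B\bar A(\M_BDv)\big)=0\ \text{ in }B,\qquad v=w\ \text{ on }\partial B.
\end{equation}
Put $P=\M_B/\omega_B$. Then $\tilde v=\omega_Bv$ solves $\dive A_0(D\tilde v)=0$ with $A_0(z)=P\bar A(Pz)$. By Lemma~\ref{weights}, the matrices $|z|^2DA_0(z)/H_0(|z|)$ are bounded and uniformly elliptic, with constants depending only on $\data$. Hence the following known estimates hold uniformly in $a_0$ and $\omega_B$.

\begin{lemma}[{\cite[Theorem 2]{DM}, \cite[Section 5]{Li}}]\label{known}
For every $d>1$,
\begin{equation}\label{glob}
\|H_0(\omega_B|Dv|)\|_{d,B}\le c_d\|H_0(\omega_B|Dw|)\|_{d,B}.
\end{equation}
Moreover, for some $\beta=\beta(\data)>0$,
\begin{equation}\label{C1}
\sup_{B/2}H_0(|D\tilde v|)\le c\fint_BH_0(|D\tilde v|)\,dx,\qquad r^\beta[D\tilde v]_{C^{0,\beta}(B/4)}\le c\sup_{B/2}|D\tilde v| .
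\end{equation}
\end{lemma}

We need to turn \eqref{C1} into a decay estimate for the excess $\cE(g;B)=\|g-(g)_B\|_{2,B}$.

\begin{lemma}\label{excess}
Let $\cV=V_0(\M_BDv)$. There is $\beta_1=\beta_1(\data)>0$ such that $\cE(\cV;\tau B)\le c\tau^{\beta_1}\cE(\cV;B)$ for $0<\tau\le1/8$.
\end{lemma}

\begin{proof}
Let $E=\cE(\cV;B)$, and pick $y\in B/4$ with $\|\cV-\cV(y)\|_{2,B}\le cE$. Put $\xi=D\tilde v(y)$ and $M=|\cV(y)|\approx H_0(|\xi|)^{1/2}$. The maps $V_p,V_q$ are homogeneous and locally $\frac12$-H\"older continuous, so \eqref{C1} gives
$$r^{\beta/2}[\cV]_{C^{0,\beta/2}(B/4)}\le c(E+M).$$
This proves the lemma if $E\ge\eps_0M$, where $\eps_0=\eps_0(\data)$ is chosen next.

If $E<\eps_0M$, then averaging over balls of radius $\rho r$ gives
$$\sup_{B/4}|\cV-\cV(y)|\le c(\rho^{\beta/2}+\rho^{-n/2}\eps_0)M\qquad(0<\rho<1).$$
For small $\rho$ and then small $\eps_0$, \eqref{V} forces $|D\tilde v-\xi|\le|\xi|/2$ on $B/4$. There the difference quotients of $\tilde v$ solve linear, uniformly elliptic equations. The De Giorgi--Nash estimate yields $\osc_{\tau B}D\tilde v\le c\tau^{\beta_1}\|D\tilde v-\xi\|_{2,B/4}$. We conclude by noting that $|V_0(Pz_1)-V_0(Pz_2)|\approx M|z_1-z_2|/|\xi|$ for $z_1,z_2\in\overline{B_{|\xi|/2}(\xi)}$.
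\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

Let $\delta=\kappa/\gamma$. In Steps 1--3, $u$ is an energy solution. If $\gamma\le s_0$, then \eqref{est} is Proposition~\ref{higher}. So let $\gamma>s_0$, and fix $1<s_2<s_1<s<s_0$ depending only on $\data$. Put
$$V(x,z)=\big(V_p(z),\sqrt{a(x)}\,V_q(z)\big),\qquad V_u=V(x,\M Du),\qquad\text{so that }|V_u|^2=U.$$

\smallskip
\emph{Step 1: Comparison estimate.} Let $N\ge1$ and $B=B_r$ with $2B\subset\Omega'$. Use the notation of Section~\ref{s4} with $a_0=\inf_Ba$. Define $\lambda$ and $\ell$ by
$$\lambda=(U)_{2B}+\|f\|_{s,2B}=H_0(\ell);$$
we may assume $\lambda>0$. If $r$ is small enough, depending on $N$ but not on the centre, then
\begin{equation}\label{osc}
\ell^q\osc_Ba\le N^{-q-1}\lambda .
\end{equation}
Indeed, $\osc_Ba\le2r^\alpha$, so this is clear if $a_0\ge2N^{q+1}r^\alpha$. Otherwise $r^\mu\lambda\to0$ by Proposition~\ref{decay} and \eqref{fdecay}, and \eqref{osc} follows from $\ell^q\le\lambda^{q/p}$ and \eqref{scal}.

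By Proposition~\ref{higher}, $\|U\|_{s,B}\le c\lambda$. Let $g=\omega_B\cM(|Du|\one_B)$ and $Z=B\cap\{g>N\ell\}$. From \eqref{swap} and the maximal theorem,
$$\|H_0(g)\|_{s_1,B}\le c\lambda,\qquad|Z|\le c|B|/N .$$
Up to a null set, $u$ is Lipschitz on $B\setminus Z$ with constant $cN\ell/\omega_B$ \cite{AF}. Extend it to a function $w$ on $B$ with the same Lipschitz constant. Then $Dw=Du$ a.e.\ in $B\setminus Z$, and $\omega_B|Dw|\le c\min\{g,N\ell\}$ a.e.\ in $B$.

Let $v$ solve \eqref{ref}, and set $Y=\omega_B(|Dw|+|Dv|)$. By \eqref{glob} and the inequality $y/(N\ell)\le1+H_0(y)/H_0(N\ell)$,
\begin{equation}\label{Y}
\|H_0(Y)\|_{s_1,B}\le c\lambda,\qquad\|Y\|_{d,B}\le c_dN\ell\quad\text{for all }d<\infty .
\end{equation}
In particular $\varphi=w-v$, extended by zero, is admissible.

Let $\Delta=|\M-\M_B|/\omega_B$ and $\hat Y=(1+\Delta)Y$, so that $|\M Dw|+|\M Dv|\le\hat Y$. From \eqref{osc}, \eqref{Y}, Lemma~\ref{weights} and H\"older's inequality we obtain, in turn,
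\begin{equation}\label{err}
\|\hat Y^q\|_{s_2,B}\osc_Ba\le\frac{c\lambda}N,\quad\|H(\cdot,\hat Y)\|_{s_2,B}\le c\lambda,\quad\fint_B\one_Z\big(U+H(x,\hat Y)\big)dx\le\frac{c\lambda}{N^{1/s_2'}}.
\end{equation}

Next let $\Xi=\Delta+\Delta^q+\Theta_p[B]+\Theta_q[B]$. On a ball $B'\subset B$, the triangle inequality shows that $\Theta_t[B]$ differs from a constant by at most $\Theta_t[B']$. So $|\Theta_t[B]|_{\BMO(B)}\le2\delta$. The John--Nirenberg inequality and Lemma~\ref{weights} give $\|\Xi\|_{2s_1',B}\le c\delta$, whence
\begin{equation}\label{Xi}
\fint_B\Xi^2H_0(Y)\,dx\le c\delta^2\lambda .
\end{equation}
With $A^0=A_p+a_0A_q$, we also have the pointwise bounds
\begin{equation}\label{point}
\begin{aligned}
|\M_B\bar A(\M_BDw)-\M A^0(x,\M Dw)|&\le c\,\Xi\,\omega_BH_0(Y)/Y,\\
|V_0(\M_BDw)-V_0(\M Dw)|&\le c\,\Xi\,H_0(Y)^{1/2}.
\end{aligned}
\end{equation}
To see this, first replace $\bar A$ by $A^0$, which produces the terms $\Theta_t[B]$. If $\Delta\le1/(2\Lambda)$, then $|\M Dw-\M_BDw|\le\frac12|\M_BDw|$ and the mean value theorem applies. Otherwise use the growth bounds and $(1+\Delta)^q\le c\Delta^q$.

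Let $\mathcal D=\fint_B|V_0(\M_BDw)-V_0(\M_BDv)|^2dx$. Testing \eqref{ref} and \eqref{eq} with $\varphi$ and using \eqref{V}, we get
\begin{align*}
c^{-1}\mathcal D&\le\fint_B\ip{\M_B\bar A(\M_BDw)}{D\varphi}\,dx\\
&=\fint_B\ip{\M_B\bar A(\M_BDw)-\M A^0(x,\M Dw)}{D\varphi}\,dx+\fint_B(a_0-a)\ip{A_q(x,\M Dw)}{\M D\varphi}\,dx\\
&\quad+\fint_B\ip{A(x,\M Dw)-A(x,\M Du)}{\M D\varphi}\,dx+\fint_B\ip{G(x,\M F)}{\M D\varphi}\,dx\\
&=:I_1+I_2+I_3+I_4 .
\end{align*}
By \eqref{V}, $H_0(Y)^{1/2}\omega_B|D\varphi|/Y\le c|V_0(\M_BDw)-V_0(\M_BDv)|$. Hence \eqref{point} and \eqref{Xi} give $|I_1|\le c\delta\lambda^{1/2}\mathcal D^{1/2}$. The integrand of $I_3$ vanishes outside $Z$, so \eqref{err} and Young's inequality give
$$|I_2|+|I_3|+|I_4|\le cN^{-1/s_2'}\lambda+c_N(f)_B .$$
Fix $N$ by $N^{-1/s_2'}=\delta^2$. Then $\mathcal D\le c\delta^2\lambda+c_\delta(f)_B$. Finally,
$$|V_u-V_0(\M_BDw)|^2\le c\one_Z\big(U+H(x,\hat Y)\big)+c\hat Y^q\osc_Ba+c\,\Xi^2H_0(Y).$$
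Using \eqref{err} and \eqref{Xi} once more, we find $r_o>0$ such that
\begin{equation}\label{comp}
\fint_B|V_u-V_0(\M_BDv)|^2dx\le c\delta^2\lambda+c_\delta(f)_B\qquad\text{if }r\le r_o .
\end{equation}

\smallskip
\emph{Step 2: Decay of the excess.} By Lemma~\ref{excess},
$$\cE(V_u;\tau B)\le c\tau^{\beta_1}\cE(V_u;B)+c\tau^{-n/2}\|V_u-V_0(\M_BDv)\|_{2,B}.$$
We fix $\tau=\tau(\data)$ small and use \eqref{comp}. For the balls of Step 1 this gives
\begin{equation}\label{dec}
\cE(V_u;\tau B)\le\tfrac12\cE(V_u;B)+c\delta\|V_u\|_{2s,2B}+c_\delta\|f\|_{s,2B}^{1/2}.
\end{equation}

\smallskip
\emph{Step 3: Final estimate.} Let $B_R=B_R(x_0)\subset\Omega'$ with $R\le r_o$, and let $Q_0$ be a circumscribed cube. Define
$$\zeta(x)=\Big(1-\frac{|x-x_0|}R\Big)_+^n,\qquad\Psi=\zeta V_u,\qquad h=\cM_s(f\one_{B_R})^{1/2}+(U)_{B_R}^{1/2}.$$
By Proposition~\ref{higher}, $\Psi\in L^{2s_0}(Q_0)$. We claim that, for every dyadic $Q\subset Q_0$ and $x\in Q$,
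\begin{equation}\label{sh}
\|\Psi-(\Psi)_Q\|_{1,Q}\le c_*\delta\,\cM_{2s}\Psi(x)+c_\delta h(x),\qquad c_*=c_*(\data).
\end{equation}

Let $B_\rho(y)$ be the ball circumscribed about $Q$, and let $d=(R-|y-x_0|)_+$. If $\rho>\delta d$, then $\zeta\le c_\delta(\rho/R)^n$ on $Q$. Hence $\|\Psi\|_{1,Q}\le c_\delta(U)_{B_R}^{1/2}$, which gives \eqref{sh}.

Now let $\rho\le\delta d\le d/4$. Then $\zeta\approx\zeta(y)=(d/R)^n$ on $B_{d/2}(y)$, and $|\zeta-\zeta(y)|\le c\delta\zeta(y)$ on $Q$. So
$$\|\Psi-(\Psi)_Q\|_{1,Q}\le c\zeta(y)\cE(V_u;B_\rho(y))+c\delta\|\Psi\|_{1,Q}.$$
Let $\rho'=\tau^{-i}\rho$, with $i\ge0$ the largest integer such that $\rho'\le d/4$. Iterating \eqref{dec} from radius $\rho'$ down to $\rho$ gives
$$\zeta(y)\cE(V_u;B_\rho(y))\le\zeta(y)\cE(V_u;B_{\rho'}(y))+c\delta\,\cM_{2s}\Psi(x)+c_\delta h(x).$$
Since $\rho'>\tau d/4$, the first term on the right is at most $c(U)_{B_R}^{1/2}$. This proves \eqref{sh}.

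Apply Lemma~\ref{FS} with $(m,t_0,t)=(2s,2s_0,2\gamma)$. Its smallness requirement is $c_*\delta\le\kappa_0/(2\gamma)$, that is, $\kappa\le\kappa_0/(2c_*)$. This condition involves only $\data$. Since $\gamma>s$, the maximal theorem gives $\|h\|_{2\gamma,Q_0}^2\le c_\gamma\big(\|f\|_{\gamma,B_R}+(U)_{B_R}\big)$. As $\zeta\ge2^{-n}$ on $B_{R/2}$, we obtain \eqref{est} for energy solutions.

\smallskip
\emph{Step 4: Distributional solutions.} We show that every admissible $\varphi$ is a limit \emph{in energy} of functions $\phi_k\in C_0^\infty(\Omega)$, meaning that $\int H(x,\omega|D\phi_k-D\varphi|)\,dx\to0$. By \eqref{flux}, every distributional solution is then an energy solution, and the proof is complete.

Let $\gamma_*=\max\{n/\mu,4q/p\}$. It satisfies \eqref{A} and depends only on $\data$. After lowering $\kappa$, we may apply Steps 1--3 with exponent $\gamma_*$ to the model equation \eqref{model} with weight $\omega\mathrm I_n$.

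By truncation, a partition of unity and scaling, assume that $|\varphi|\le1/2$ and that $\varphi$ is supported in a ball $B$ with $2B\Subset\Omega$. Let
$$E_k=\{H(x,\omega|D\varphi|)>k\},\qquad F_k=(1-\one_{E_k})D\varphi,\qquad A_*(x,z)=|z|^{p-2}z+a(x)|z|^{q-2}z .$$
Let $\varphi_k$ minimize
$$\int_{2B}\Big(\frac1p|\omega D\phi|^p+\frac{a}q|\omega D\phi|^q-\ip{A_*(x,\omega F_k)}{\omega D\phi}\Big)dx$$
among $\phi\in W_0^{1,1}(2B)$ of finite energy. A minimizer exists because, by \eqref{swap}, the functional is coercive in $W_0^{1,(1+p)/2}$. It is an energy solution in $2B$, and $H(x,\omega F_k)\le k$. Hence $\omega D\varphi_k\in L^{4q}_{\loc}$, and so $D\varphi_k\in L^{2q}_{\loc}(2B)$.

Testing the Euler--Lagrange equation with $\varphi_k$ bounds the energies of the $\varphi_k$ uniformly. Testing with $\varphi_k-\varphi$ then gives
$$\int_{2B}|V(x,\omega D\varphi_k)-V(x,\omega D\varphi)|^2dx\le c\int_{E_k}|A_*(x,\omega D\varphi)|\,\omega|D\varphi_k-D\varphi|\,dx\to0 .$$
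Since $H(x,z_1-z_2)\le\eps H(x,z_2)+c_\eps|V(x,z_1)-V(x,z_2)|^2$, it follows that $\varphi_k\to\varphi$ in energy, and hence in $L^1$.

Take $\eta\in C_0^\infty(2B)$ with $\eta=1$ on $B$. Then
$$D\big(\eta T(\varphi_k)\big)-D\varphi=\eta\one_{\{|\varphi_k|<1\}}(D\varphi_k-D\varphi)-\one_{\{|\varphi_k|\ge1\}}D\varphi+(T(\varphi_k)-\varphi)D\eta .$$
By dominated convergence, $\eta T(\varphi_k)\to\varphi$ in energy. These functions are compactly supported and lie in $W^{1,2q}$. Since $\omega\in L^{2q}(2B)$, their mollifications converge to them in energy. \qed

\begin{remark}\label{radius}
The radius $r_o$ is determined by $\data$, $\gamma$ and the rates of convergence in \eqref{fdecay} and Proposition~\ref{decay}. Under \eqref{old} we have $\mu\ge n$, and both rates are powers of $r$. For the first this holds because $\gamma>1$. For the second it follows from H\"older's inequality and the $L^{1+\tilde\sigma}$ bound for $U$ in \cite[Proposition 4.5]{BCR}. So in that range $r_o$ depends on $u$ and $F$ only through $\|U\|_{L^1}$ and a local $L^\gamma$ norm of $f$, and Theorem~\ref{main} contains \cite[Theorem 2.10]{BCR}.
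\end{remark}

\section{Proof of Theorem~\ref{sharp}}\label{s6}

We take $\Omega=(-1,1)^n$, write $x=(x',x_n)$, and keep the notation $U,f,\mu,m(\cdot),A_*$. Constants may now depend on the fixed parameters of each construction.

\subsection{Failure of \eqref{A}: a thin layer}\label{layer}
Let $\M=\mathrm I_n$. Fix a nonzero $\chi\in C_0^\infty((-1,1)^{n-1})$ that is odd in $x_1$, and $\xi\in C_0^\infty(-1,1)$ with $\xi=1$ on $[-\frac12,\frac12]$. The field
$$b=\xi(x_n)|\chi|^{p-2}\chi\,e_n-\xi'(x_n)\Big(\int_{-1}^{x_1}|\chi|^{p-2}\chi\,dx_1\Big)e_1$$
is bounded, compactly supported and divergence free. For $0<\eps<\frac12$ put
$$u=\eps\,T(x_n/\eps)\,\xi(x_n)\chi(x'),\qquad a=\eps^{1-q}\one_{\{|x_n|>\eps\}},$$
and define $F$ by $A_*(x,F)=A_*(x,Du)-b$. Then $u$ solves \eqref{model}, and $u,F$ have compact support in $\Omega$.

Where $|x_n|>\eps$, we have $|Du|\le c\eps$. Hence $|A_*(x,F)|\le c$, $|F|\le c\eps$ and $f\le c\eps$ there. Where $|x_n|<\eps$, we have $Du=\chi e_n+O(\eps)$ and $b=|\chi|^{p-2}\chi e_n$, so $f\to0$ uniformly as $\eps\to0$. Thus
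$$\int U^\gamma dx\ge\eps/c,\qquad\int f^\gamma dx=o(\eps).$$
For fixed $\eps$, approximate $a$ boundedly and a.e.\ by nonnegative functions in $C_0^\infty(\Omega)$, redefining $F$ by the same formula. Both integrals converge. So for each $k$ there is a compactly supported solution $(a_k,u_k,F_k)$, with $a_k$ smooth and $Du_k,F_k$ bounded, such that
\begin{equation}\label{block}
\int f_k^\gamma dx<2^{-k}\int U_k^\gamma dx .
\end{equation}

Replace it by the solution $\big(\tau^{p-q}a_k(x/r),\ \tau ru_k(x/r),\ \tau F_k(x/r)\big)$, where $\tau^{p\gamma}r^n\int U_k^\gamma dx=1$. The new solution has $\int U^\gamma dx=1$ and $\int f^\gamma dx<2^{-k}$. As $r\to0$, the $L^1$ norms of $u$, $Du$, $U$, $f$ and the flux tend to zero, because $\gamma>1$. Since \eqref{A} fails, we also have
$$\|a\|_{C^{0,\alpha}}\le c_kr^{\frac{n(q-p)}{p\gamma}-\alpha}\to0 .$$
Choose $r=r_k$ so small that all these norms are below $2^{-k}$, and translate the solutions into disjoint balls that accumulate at $0$. Their sum solves \eqref{model}, with $a\in C^{0,\alpha}$, $U\in L^1$ and $f\in L^\gamma$. But $U^\gamma$ is not integrable near $0$.

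\subsection{Failure of \eqref{B}: a Cantor set}
We add a weight to the geometry of \cite{BDS}. Let $1<p_0\ne n$ and $m=m(p_0)$. Let $C$ be a self-similar Cantor set of dimension $n-m$, contained in $[-\frac12,\frac12]^{n-1}$ if $p_0<n$ and in $[-\frac12,\frac12]$ if $p_0>n$. Its natural probability measure $\pi$ satisfies $\pi(B_r)\le cr^{n-m}$. Define
\begin{align*}
p_0<n:&\quad\rho_1=\dist(x',C),&&\rho_2=|x_n|,&&u_0=T(x_n/\rho_1);\\
p_0>n:&\quad\rho_1=|x'|,&&\rho_2=\dist(x_n,C),&&u_0=\int T\Big(\frac{x_n-y}{|x'|}\Big)d\pi(y).
\end{align*}
Then $d=(\rho_1^2+\rho_2^2)^{1/2}$ is the distance to $S=C\times\{0\}$ or $S=\{0\}\times C$, respectively. Since $|\{d<r\}|\le cr^m$, we have $d^{-t}\in L^1(\Omega)$ for $t<m$.

Moreover $|\log d|_{\BMO}\le c(n)$. Indeed, on a ball $B_r(y)$ with $d(y)\ge2r$, the function $d$ varies by a factor of at most $3$. On any other ball, $d$ lies between $3r$ and the distance to a hyperplane containing $S$.

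The function $u_0$ is bounded and locally Lipschitz outside $S$, and differentiation gives
$$|Du_0|\le c\,d^{-m/p_0}\one_{\{\rho_2\le\rho_1\}}.$$
As $\mathcal H^{n-1}(S)=0$, we have $u_0\in W^{1,1}(\Omega)$. Put $a=(\rho_2-\rho_1)_+^\alpha\in C^{0,\alpha}$ and $\Sigma=\Omega\cap\{4\rho_1\le\rho_2\}$. Then $a|Du_0|=0$, and $a\ge d^\alpha/c$ on $\Sigma$.

We claim that, if $N>0$, $u\in Nu_0+W_0^{1,1}(\Omega)$ and $Du\in L^s_{\loc}(\Omega)$ for some $s>p_0$, then
\begin{equation}\label{cross}
N\le c\int_\Sigma d^{-m/p_0'}|Du|\,dx .
\end{equation}
For $z\in\R^{n-1}$ with $|z|<\frac14$, consider the curves $x'=y+x_nz$ with $y\in C$ if $p_0<n$, and $x'=\dist(x_n,C)z$ if $p_0>n$. They run in $\Sigma$ from the bottom face, where $u_0=-1$, to the top face, where $u_0=1$. For smooth $u$, apply the fundamental theorem of calculus along them and average with respect to $dz\,d\pi(y)$, or $dz$. The resulting density on $\Sigma$ is at most $c\rho_2^{1-m}$, or $c\rho_2^{1-n}$. In both cases this is at most $c\,d^{-m/p_0'}$. So the averaged difference of the boundary values is bounded by the right side of \eqref{cross}. Now $d^{-m/p_0'}$ lies in $L^{s'}$ and is bounded away from $S$. The inequality therefore extends to our $u$ by approximation, and its left side is then $2N$.

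By \eqref{Bmu}, either $\mu<m(p)$, or $\mu=m(p)$ and $p\ne n$. We choose $p_0$ close to $p$, and $t$ such that
\begin{equation}\label{t}
\frac{m+\alpha}q<t<\frac mp .
\end{equation}
This interval is nonempty exactly when $m>\mu$. In the first case take $p_0>p$ and $t=m/p_0$. In the second take $p_0$ strictly between $p$ and $n$, so that $m>m(p)=\mu$, and any $t$ as in \eqref{t}. Let $\omega=d^{\,m/p_0-t}$. In the first case $\omega\equiv1$. In the second the exponent tends to $0$ as $p_0\to p$, so we can arrange $|\log\omega|_{\BMO}\le\delta$.

Let $u$ minimize $\int_\Omega(\frac1p|\omega Du|^p+\frac aq|\omega Du|^q)\,dx$ in $Nu_0+W_0^{1,1}(\Omega)$. It solves \eqref{model} with $F=0$, and comparison with $Nu_0$ gives $\int U\,dx\le cN^p\int d^{-tp}dx\le cN^p$. Suppose that $U\in L^\gamma_{\loc}$. For $p_0$ close enough to $p$, H\"older's inequality gives $Du\in L^s_{\loc}$ with $s=p(1+\gamma)/2>p_0$. By \eqref{cross} and \eqref{t},
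$$N\le c\Big(\int_\Omega a|\omega Du|^qdx\Big)^{1/q}\Big(\int_\Omega d^{-q'(m-t+\alpha/q)}dx\Big)^{1/q'}\le cN^{p/q}.$$
This is false for large $N$.

\subsection{Failure of \eqref{C}: thin tubes}
Now $\frac{n-1-p}p>\frac{n-1+\alpha}q$, and in particular $p<n-1$. As in the anisotropic examples of Giaquinta and Marcellini (see \cite{Ma}), the solution will be unbounded near a line. Let $\M=\mathrm I_n$. For $k\ge3$ set
$$y_k=2^{-k}e_1\in\R^{n-1},\qquad\eps_k=2^{-k^2},\qquad M_k=2^{-k/p}\eps_k^{-(n-1-p)/p}.$$
Take $\chi\in C_0^\infty(\{|x'|<3\})$ with $\chi=1$ for $|x'|\le2$, and define
$$a=\sum_k(2\eps_k-|x'-y_k|)_+^\alpha,\qquad u_0=\sum_kM_k\,\chi\Big(\frac{x'-y_k}{\eps_k}\Big).$$
Then $a\in C^{0,\alpha}$, $u_0\in W^{1,p}(\Omega)$ and $a|Du_0|=0$. So the minimizer $u$ with boundary values $u_0$ has finite energy and solves \eqref{model} with $F=0$.

On $D_k=\{|x'-y_k|<\eps_k\}$ we have $a\ge\eps_k^\alpha$ and $u(\cdot,-1)=M_k$. Hence, for a.e.\ $x_n$,
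$$\fint_{D_k}|u(x',x_n)-M_k|\,dx'\le\int_{-1}^1\fint_{D_k}|D_nu|\,dx'dx_n\le c\eps_k^{-(n-1+\alpha)/q}=o(M_k).$$
Suppose that $Du\in L^s_{\loc}$ for some $s\in(p,n-1)$. Sobolev's inequality on a suitable slice then gives $M_k=O(\eps_k^{-(n-1-s)/s})$, which is false. Therefore $U\notin L^\gamma_{\loc}$. This completes the proof of (1).

\subsection{The hypotheses on the weight}
For (2), take $\omega=|x_n|^{1/(p'\gamma)}$, $F=0$ and $u=u(x_n)$ with $u'=|x_n|^{-1/\gamma}$. Then $\omega^p(u')^{p-1}=1$, so $u$ is a solution, and $U=|x_n|^{-1/\gamma}\in L^1\setminus L^\gamma_{\loc}$.

For (3), use $u$ and $b$ from Section~\ref{layer}, now with $a\equiv0$ and
$$\omega^p=1+\eps^{1-p}\one_{\{|x_n|>\eps\}},\qquad\omega^p|F|^{p-2}F=\omega^p|Du|^{p-2}Du-b .$$
The same computation and approximation give \eqref{block} for a scalar weight $\omega=\exp g(x_n)$ with $g\in C_0^\infty(-1,1)$.

For small $\ell>0$ let $P=\operatorname{diag}(\ell,\dots,\ell,1)$. The pair $u(P^{-1}x)$, $P^{-1}F(P^{-1}x)$ solves \eqref{model} for any weight that equals $\omega P$ on $P\Omega$, and it still satisfies \eqref{block}. Choose
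$$\log\M=g(x_n)\zeta_1(x')\,\mathrm I_n+\zeta_2(x)\log P,$$
where $\zeta_1,\zeta_2$ are truncated logarithms with values in $[0,1]$, as follows. We take $\zeta_1=1$ for $|x'|\le n\ell$ and $\zeta_1=0$ for $|x'|\ge\sqrt\ell$, so that $|\zeta_1|_{\BMO}\le c/|\log\ell|$. We take $\zeta_2=1$ on $\Omega$, with compact support so large that $|\zeta_2|_{\BMO}\le|\log\ell|^{-2}$.

On balls of radius at most $\ell^{1/4}$, the mean oscillation of $g\zeta_1$ is at most $c_g(|\log\ell|^{-1}+\ell^{1/4})$. On larger balls, the mean of $|g\zeta_1|$ is at most $c_g\ell^{1/4}$. So for small $\ell$ the field $\log\M$ is bounded and compactly supported, with $|\log\M|_{\BMO(\R^n)}\le2^{-k}\delta$.

The BMO seminorm is invariant under dilations and translations. Hence we can rescale these solutions and add them as in Section~\ref{layer}, with the supports of the fields $\log\M$ disjoint and their $L^1$ norms summable. The result has $|\log\M|_{\BMO}\le\delta$, $f\in L^\gamma$ and $U\in L^1\setminus L^\gamma_{\loc}$. \qed

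\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Ration. Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova and A. Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, SIAM J. Math. Anal. \textbf{54} (2022), 2373--2412.

\bibitem{BDS} A. Kh. Balci, L. Diening and M. Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 180.

\bibitem{BCM} P. Baroni, M. Colombo and G. Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 62.

\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.

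\bibitem{BGS} M. Bul\'\i\v cek, P. Gwiazda and J. Skrzeczkowski, \emph{On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals}, Arch. Ration. Mech. Anal. \textbf{246} (2022), 209--240.

\bibitem{BCR} S.-S. Byun, Y. Cho and S. Ryu, \emph{Calder\'on-Zygmund estimates for double phase problems with matrix weights}, arXiv:2505.20856.

\bibitem{BK} S.-S. Byun and H. Kim, \emph{Calder\'on--Zygmund estimates for generalized double phase equations with matrix weights}, arXiv:2604.06780.

\bibitem{CM1} M. Colombo and G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 443--496.

\bibitem{CM2} M. Colombo and G. Mingione, \emph{Bounded minimisers of double phase variational integrals}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 219--273.

\bibitem{CM3} M. Colombo and G. Mingione, \emph{Calder\'on--Zygmund estimates and non-uniformly elliptic operators}, J. Funct. Anal. \textbf{270} (2016), 1416--1478.

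\bibitem{DM} C. De Filippis and G. Mingione, \emph{A borderline case of Calder\'on--Zygmund estimates for nonuniformly elliptic problems}, St. Petersburg Math. J. \textbf{31} (2020), 455--477; arXiv:1901.05603.

\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione, \emph{Sharp regularity for functionals with $(p,q)$ growth}, J. Differential Equations \textbf{204} (2004), 5--55.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HLO} P. H\"ast\"o, M. Lee and J. Ok, \emph{Mean oscillation conditions for nonlinear equation and regularity results}, arXiv:2504.02159.

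\bibitem{HO} P. H\"ast\"o and J. Ok, \emph{Optimal approximation results for non-standard growth functionals in the super-dimensional case}, arXiv:2611.15428.

\bibitem{HS} J. Hirsch and M. Sch\"affner, \emph{Growth conditions and regularity, an optimal local boundedness result}, Commun. Contemp. Math. \textbf{23} (2021), 2050029.

\bibitem{Iw} T. Iwaniec, \emph{Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators}, Studia Math. \textbf{75} (1983), 293--312.

\bibitem{Jo} P. W. Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. \textbf{29} (1980), 41--66.

\bibitem{Li} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{Ma} P. Marcellini, \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations \textbf{90} (1991), 1--30.

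\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{OP} J. Oh and A. K. Pandey, \emph{Gradient estimates for generalized double phase problems with two modulating coefficients}, arXiv:2608.26543.

\bibitem{Ok} J. Ok, \emph{Regularity for double phase problems under additional integrability assumptions}, Nonlinear Anal. \textbf{194} (2020), 111408.

\bibitem{Zh} V. V. Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. \textbf{3} (1995), 249--269.

\end{thebibliography}

\end{document}
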